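\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pwmf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\tv}[1]{\lVert #1\rVert}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title[Automorphisms in Cohen models via reduced powers]
{Automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ in Cohen models \\ via reduced powers}
\author{Claude}
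\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03C20, 08A35}
\keywords{automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$, Cohen forcing, reduced powers, Davies trees}

\begin{abstract}
We give a short proof of the theorem of Brian and Dow on automorphisms of $\pwmf$ in Cohen models.
Flipping bits of the generic shows that adding $\kappa$ Cohen reals to any model of \zfc\ adds $2^\kappa$ nontrivial automorphisms.
Under \ch, if $\kappa<\aleph_\w$ or there is a sage Davies tree of length $\kappa$, we extend a given ground model automorphism by lifting it once to a reduced power of the Cohen algebra and gluing copies of the lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fn(\kappa,2)$ be the forcing that adds $\kappa$ Cohen reals.
One can ask whether $\pwmf$ has nontrivial automorphisms after this forcing, and whether the automorphisms of the ground model can be extended.
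Brian and Dow \cite{BD} address both questions for ground models of \ch.
This paper gives a short, self-contained proof of their theorem, in the following stronger form.

\begin{maintheorem}
Let $\kappa$ be an infinite cardinal and $\PP=\Fn(\kappa,2)$.
\begin{enumerate}
\item If \ch\ holds and $\kappa<\aleph_\w$, then each automorphism of $\pwmf$ in $V$ has $2^\kappa$ extensions to automorphisms of $\pwmf$ in $V^\PP$.
\item The same is true if \ch\ holds and there is a sage Davies tree of length $\kappa$.
\item With no assumption on $V$ or on $\kappa$, there are $2^\kappa$ nontrivial automorphisms of $\pwmf$ in $V^\PP$ that fix every ground model element.
\end{enumerate}
\end{maintheorem}

In \cite{BD}, \ch\ and $\kappa\geq\aleph_2$ are assumed throughout, part (2) is stated for regular $\kappa$, and part (3) says that nontrivial automorphisms exist when $\kappa$ is singular and there is a sage Davies tree of length $\kappa^\w$.
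Our version of (3) answers some of the questions that close \cite{BD}: the tree is not needed there, the number of automorphisms can be raised to $2^\kappa$, and no Cohen model has only trivial automorphisms.

The case $\kappa=\aleph_2$ goes back to Shelah and Stepr\={a}ns \cite{SS}.
They extend an automorphism one real at a time, using a new Cohen real to fill a countable gap at each step.
Brian and Dow arrange a recursion of this kind along the generic extensions of the models in a sage Davies tree, a sequence of elementary submodels introduced by D.~Soukup and L.~Soukup \cite{Soukups}.
They count the resulting automorphisms by means of stationary sets, and treat singular $\kappa$ separately.

The proof below fills no gaps and runs no recursion in the extension.
The idea for (3) can be seen with a single Cohen real $c\in2^\w$.
Let $c^n$ be $c$ with its $n$th bit flipped, and for each name $\dot x$ for a subset of $\w$ send
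\[
\mathrm{val}_c(\dot x)\ \longmapsto\ \set{n}{n\in\mathrm{val}_{c^n}(\dot x)}.
\]
A condition satisfied by $c$ is satisfied by almost every $c^n$, so this is well defined modulo finite sets.
It is an involution of $\pwmf$ that fixes the ground model and takes $c$ to its complement.

Given (3), parts (1) and (2) require only \emph{one} extension of a ground model automorphism $\phi$.
We obtain it in three steps, all in $V$.
\begin{itemize}
\item[$\circ$] Cover the countable subsets of $\kappa$ by injections $\w\to\kappa$, called charts, with only countably many transition maps between them.
\item[$\circ$] Use \ch\ to lift $\phi$ to the sequences in the algebra for one Cohen real, so that the lift commutes with these countably many maps.
\item[$\circ$] Copy the lift along every chart. The copies agree, and their union acts on all names for subsets of $\w$.
\end{itemize}

Section 2 carries out the first step, which is the only place where Davies trees appear, and Section 3 produces the automorphisms.
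Two of the ingredients have close precedents.
The ranges of our charts form a cofinal Kurepa family (see \cite{Todorcevic}), and their construction is modeled on that of the splendid spaces of Juh\'asz, Nagy, and Weiss \cite{JNW}; for such spaces built from Davies trees, see \cite[Section 13]{Soukups}.
The lifting in the second step is a general form of one used by Brian, Dow, and Hart \cite{BDH} for a lattice of closed sets, and its proof follows classical arguments on reduced products \cite{FV,JO}.

\section{Atlases and sage Davies trees}

A relation on $\w$ is \emph{arithmetical} if it is definable in $(\w,+,\cdot)$.
There are countably many such relations, and anything first-order definable from finitely many of them is again arithmetical.

Fix an infinite cardinal $\kappa$.
A \emph{chart} is an injection $e:\w\to\kappa$.
Charts $e$ and $f$ are \emph{compatible} if the partial function
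\[
f^{-1}\circ e=\set{(i,j)}{e(i)=f(j)}
\]
is arithmetical, and an \emph{atlas} is a set of pairwise compatible charts.
A \emph{region} of an atlas $\A$ is a set $Y\sub\kappa$ such that for every countable $A\sub Y$ there is an $e\in\A$ with $A\sub\ran e\sub Y$.
We call $\A$
\begin{itemize}
\item[$\circ$] \emph{full} if $\kappa$ is a region, and
\item[$\circ$] \emph{tame} if there is a countable family of regions such that every chart in $\A$ maps into one of them.
\end{itemize}

The range of a chart in $\A$ is a region, and regions remain regions when the atlas is enlarged.
The union of a $\sigma$-directed family of regions (one in which every countable subfamily has an upper bound) is a region.
Also, if $Y$ is a region and $e\in\A$, then $e^{-1}[Y]$ is arithmetical: it is the domain of $f^{-1}\circ e$ for any $f\in\A$ with $Y\cap\ran e\sub\ran f\sub Y$.

\begin{lemma}\label{lem:chart}
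If $\A$ is a tame atlas and $A\sub\kappa$ is countable, then some chart $e$ with $A\sub\ran e$ is compatible with every member of $\A$.
\end{lemma}

\begin{proof}
We may assume that $A$ is infinite.
Let $Y_0,Y_1,\dots$ be a finite or infinite list of regions witnessing tameness, and choose $e_n\in\A$ with $A\cap Y_n\sub\ran e_n\sub Y_n$.
The sets
\[
\textstyle Q=A\setminus\bigcup_nY_n\qquad\text{and}\qquad Q_n=\ran e_n\setminus\bigcup_{m<n}Y_m
\]
are pairwise disjoint and cover $A$, and each $e_n^{-1}[Q_n]$ is arithmetical.

Partition $\w$ into arithmetical sets $D,D_0,D_1,\dots$ with $|D|=|Q|$ and $|D_n|=|Q_n|$.
(No uniformity in $n$ is required, so the finite pieces can be cut arbitrarily from one arithmetical set of the right size.)
The increasing bijection $t_n:D_n\to e_n^{-1}[Q_n]$ is arithmetical.
Let $e$ equal $e_n\circ t_n$ on $D_n$, and let it map $D$ bijectively onto $Q$.
This is a chart with $A\sub\ran e$.

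Any $f\in\A$ maps into some $Y_m$, so its range misses $Q$ and every $Q_n$ with $n>m$.
Hence $f^{-1}\circ e=\bigcup_{n\leq m}(f^{-1}\circ e_n)\circ t_n$, which is arithmetical.
\end{proof}

For $\kappa$ of uncountable cofinality, a \emph{sage Davies tree} of length $\kappa$ is a sequence $\seq{M_\alpha}{\alpha<\kappa}$ of elementary submodels of $H_\theta$ containing $\kappa$, where $\theta>2^\kappa$ is regular.
Of its defining properties \cite{Soukups,BD} we need only these:
\begin{enumerate}
\item[(a)] $M_\alpha$ has size $\aleph_1$ and is countably closed, that is, all its countable subsets belong to it;
\item[(b)] every countably infinite subset of $\kappa$ belongs to some $M_\alpha$;
\item[(c)] $\bigcup_{\xi<\alpha}M_\xi$ is the union of a countable family $\mathcal N_\alpha$ of countably closed elementary submodels of $H_\theta$;
\item[(d)] $\seq{M_\xi}{\xi<\alpha}\in M_\alpha$.
\end{enumerate}
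By (a) we have $\w_1\sub M_\alpha$, so every member of $M_\alpha$ of size at most $\aleph_1$ is a subset of $M_\alpha$.
In particular $M_\xi\in M_\alpha$ implies $M_\xi\sub M_\alpha$, and $M_0\sub M_\alpha$ for all $\alpha$.

\begin{theorem}\label{thm:atlas}
If $\kappa<\aleph_\w$, or if there is a sage Davies tree of length $\kappa$, then there is a full atlas on $\kappa$.
\end{theorem}

\begin{proof}
For $\kappa<\aleph_\w$, take $\A=\emptyset$ and $X=\kappa$ in the following statement, which we prove by induction on $n$.
\begin{itemize}
\item[$(*)_n$] If $\A$ is tame and $X\sub\kappa$ has size at most $\aleph_n$, then some atlas $\A'\supseteq\A$ has a region $Y\supseteq X$ of size at most $\aleph_n$ such that every chart in $\A'\setminus\A$ maps into $Y$.
\end{itemize}
Lemma~\ref{lem:chart} gives $(*)_0$.
For $(*)_{n+1}$, let $X\sub\set{x_\alpha}{\alpha<\w_{n+1}}\sub\kappa$.
Recursively obtain $\A_\alpha$ and $Y_\alpha$ by applying $(*)_n$ to the atlas $\A\cup\bigcup_{\xi<\alpha}\A_\xi$ and the set $\{x_\alpha\}\cup\bigcup_{\xi<\alpha}Y_\xi$.
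This atlas is tame, because the chain $\seq{Y_\xi}{\xi<\alpha}$ either has a countable cofinal subfamily or is $\sigma$-directed, in which case its union is a region.
Finally, let $\A'=\bigcup_\alpha\A_\alpha$ and let $Y$ be the $\sigma$-directed union $\bigcup_\alpha Y_\alpha$.

\smallskip

Now let $\seq{M_\alpha}{\alpha<\kappa}$ be a sage Davies tree.
Fix a well ordering $\lhd\in M_0$ of the functions from ordinals $\leq\w_1$ into $\kappa$.
Let $X_\alpha=\kappa\cap M_\alpha$, and let $h_\alpha$ be the $\lhd$-least bijection $\w_1\to X_\alpha$.
Going through the pairs $(\alpha,i)\in\kappa\times\w_1$ lexicographically, let $e_{\alpha,i}$ be the $\lhd$-least chart that is compatible with all the earlier ones and has $h_\alpha[i]\sub\ran e_{\alpha,i}$.
We show by induction that $e_{\alpha,i}$ exists and belongs to $M_\alpha$.
Then $X_\alpha$ is a region once all the $e_{\alpha,i}$ have been chosen, and by (b) the final atlas is full.

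Let $\A$ be the set of charts chosen before step $(\alpha,i)$.
The set of those with first index below $\alpha$ is definable from $\kappa$, $\lhd$, and $\seq{M_\xi}{\xi<\alpha}$, and the others form a countable subset of $M_\alpha$.
So $\A\in M_\alpha$ by (a) and (d), and $h_\alpha[i]\in M_\alpha$ by (a).
Hence $e_{\alpha,i}$ belongs to $M_\alpha$ if it exists.
By Lemma~\ref{lem:chart}, it remains to check that $\A$ is tame.

Fix $N\in\mathcal N_\alpha$.
Each countable $A\sub\kappa\cap N$ belongs to $N$, so there is a least $\xi(A)<\alpha$ with $A\in M_{\xi(A)}$.
If $A\sub B$ are two such sets, then $A\in M_{\xi(B)}$ by (a), so $\xi(A)\leq\xi(B)$.
If the inequality is strict, then $M_{\xi(A)}$ is definable from $A$ and $\seq{M_\eta}{\eta<\xi(B)}$, and therefore belongs to $M_{\xi(B)}$ (compare \cite{Milovich}).
In either case $X_{\xi(A)}\sub X_{\xi(B)}$.
Thus the regions $X_{\xi(A)}$ form a $\sigma$-directed family, and their union $Y_N$ is a region including $\kappa\cap N$.

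Each chart with first index below $\alpha$ belongs to some $N\in\mathcal N_\alpha$, and so maps into $Y_N$.
The regions $Y_N$, together with the ranges of the countably many other charts in $\A$, show that $\A$ is tame.
\end{proof}

\section{Flipping bits and gluing automorphisms}

An automorphism of $\pwmf$ is \emph{trivial} if it has the form $[A]\mapsto[f[A]]$ for some bijection $f$ between cofinite subsets of $\w$.
Nontrivial automorphisms exist under \ch, by a theorem of Rudin \cite{Rudin}, and consistently there are none, by a theorem of Shelah \cite{Shelah}.

For a structure $S$, let $S^*$ denote its reduced power: the set $S^\w$ modulo eventual equality, with the coordinatewise operations.
Reduced powers are always computed in $V$.
We denote their elements by representing sequences, and identify members of $S$ with constant sequences.
If $S$ is a Boolean algebra, then the ground model's $\pwmf$ is the subalgebra $\{0,1\}^*$ of $S^*$.

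Let $\BB$ be the Boolean completion of $\PP=\Fn(\kappa,2)$, with \emph{generators} $g_\alpha=\{(\alpha,1)\}$ for $\alpha<\kappa$, and let $G\sub\BB$ be generic over $V$.
Define $q:\BB^*\to(\pwmf)^{V[G]}$ by
\[
q(b)=[\set{n}{b(n)\in G}].
\]
On $\{0,1\}^*$ this is the natural inclusion of the ground model's $\pwmf$.

\begin{lemma}\label{lem:quotient}
If $\Psi\in V$ is an automorphism of $\BB^*$ fixing every generator, then $q(b)\mapsto q(\Psi(b))$ is an automorphism of $\pwmf$ in $V[G]$.
\end{lemma}

\begin{proof}
The map $q$ is a homomorphism.
It is onto, because $b(n)$ can be taken to be the Boolean value of ``$n\in\dot x$'' for any name $\dot x$.
Moreover, $q(b)=0$ if and only if for some $k$ some $p\in G\cap\PP$ forces $\set{n}{b(n)\in\dot G}\sub k$, that is, if and only if $p\wedge b=0$ in $\BB^*$ for some $p\in G\cap\PP$.
Each $p\in\PP$ is a Boolean combination of generators, so $\Psi$ fixes it.
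Hence $\Psi$ maps the kernel of $q$ onto itself.
\end{proof}

\begin{proof}[Proof of part $(3)$ of the main theorem]
Reindex the generators as $g_{\alpha,n}$, for $(\alpha,n)\in\kappa\times\w$.
Given $X\sub\kappa$ in $V$, let $\pi_n$ be the automorphism of $\BB$ that complements $g_{\alpha,n}$ for each $\alpha\in X$ and fixes all other generators.
Then
\[
\seq{b(n)}{n\in\w}\ \longmapsto\ \seq{\pi_n(b(n))}{n\in\w}
\]
is an automorphism of $\BB^*$ that is the identity on $\{0,1\}^*$.
It fixes each generator, since it changes at most one term of that constant sequence.
By Lemma~\ref{lem:quotient}, it induces an automorphism $\Phi_X$ of $\pwmf$ in $V[G]$ that fixes every ground model element.

The class of $\set{n}{g_{\alpha,n}\in G}$ is complemented by $\Phi_X$ if $\alpha\in X$, and is fixed otherwise.
So the $\Phi_X$ are distinct.
There are $(2^\kappa)^V$ of them, and a count of nice names shows $(2^\kappa)^V=(2^\kappa)^{V[G]}$.

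Suppose that $X\neq\emptyset$ and that $\Phi_X$ is trivial, induced by $f$.
As $\Phi_X$ is not the identity, $f$ moves infinitely many points.
Choose a countable $T\sub\kappa$ in $V$ and an $\Fn(T,2)$-name $\dot f$ for $f$, forced to be a partial injection of $\w$ that moves infinitely many points.
In $V$, list $\Fn(T,2)$ as $\seq{p_k}{k\in\w}$ with each condition repeated infinitely often.
Recursively choose $p_k'\leq p_k$ in $\Fn(T,2)$ and distinct integers $m_0,n_0,m_1,n_1,\dots$ such that $p_k'\Vdash\dot f(m_k)=n_k$.
Let $A=\set{m_k}{k\in\w}$.
By density, $p'_k\in G$ for infinitely many $k$, so $f[A]\setminus A$ is infinite.
But $A\in V$, so $\Phi_X$ fixes $[A]$, a contradiction.
\end{proof}

We turn to extending a given automorphism.
For a first-order formula $\psi$ and a tuple $\bar a$ from $S^*$, let $\tv{\psi(\bar a)}\in\pwmf$ be the class of $\set{n}{S\models\psi(\bar a(n))}$.

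\begin{lemma}\label{lem:lift}
Assume \ch.
Let $S$ be a structure of size at most $\aleph_1$ in a countable language, and let $\phi$ be an automorphism of $\pwmf$.
There is a bijection $\sigma:S^*\to S^*$ such that, for all $\psi$ and $\bar a$,
\begin{equation}\tag{$\dagger$}
\tv{\psi(\sigma\bar a)}=\phi\big(\tv{\psi(\bar a)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $|S^*|\leq\aleph_1$, we can go back and forth through countable partial maps satisfying $(\dagger)$.
Such maps are injective, by $(\dagger)$ for $x=y$, and the empty map is one of them, because sentences have value $0$ or $1$.
By symmetry, it suffices to extend such a map $\sigma$ to one more element $b$.

List the formulas in $x$ with parameters from the domain of $\sigma$ as $\psi_j(x,\bar a_j)$, $j\in\w$, and choose $T_j\sub\w$ with $[T_j]=\phi(\tv{\psi_j(b,\bar a_j)})$.
Fix representing sequences for the range of $\sigma$.
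Call $x\in S$ \emph{$k$-good at $n$} if
\[
S\models\psi_j\big(x,(\sigma\bar a_j)(n)\big)\ \Longleftrightarrow\ n\in T_j\qquad\text{for all }j<k.
\]
Fix $k$.
Let $T$ be a cell of the finite partition of $\w$ generated by $T_0,\dots,T_{k-1}$, and let $\chi(x,\bar a)$ be the corresponding conjunction of the $\psi_j$ and their negations.
Then
\[
[T]=\phi\big(\tv{\chi(b,\bar a)}\big)\leq\phi\big(\tv{\exists x\,\chi(x,\bar a)}\big)=\tv{\exists x\,\chi(x,\sigma\bar a)}.
\]
So for all but finitely many $n$, some element is $k$-good at $n$.

Choose $b'(n)$ to be $k$-good at $n$ with $k\leq n$ as large as possible.
Then for each $k$, $b'(n)$ is $k$-good at $n$ for all but finitely many $n$.
Hence $\tv{\psi_j(b',\sigma\bar a_j)}=[T_j]$ for every $j$, and we may set $\sigma(b)=b'$.
\end{proof}

\begin{theorem}\label{thm:extend}
Suppose that $V$ satisfies \ch\ and contains a full atlas $\A$ on $\kappa$.
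Then every automorphism $\phi$ of $\pwmf$ in $V$ extends to an automorphism of $\pwmf$ in $V[G]$.
\end{theorem}

\begin{proof}
Work in $V$, and let $\CC$ be the completion of $\Fn(\w,2)$, which has size $\aleph_1$.
A chart $e$ induces a complete embedding $\hat e:\CC\to\BB$ with $\hat e(g_i)=g_{e(i)}$.
Likewise an injection $t:\w\to\w$ induces $\hat t:\CC\to\CC$, and $\widehat{e\circ t}=\hat e\,\hat t$.
We use the same symbols for the coordinatewise embeddings of the reduced powers.

Apply Lemma~\ref{lem:lift} to the Boolean algebra $\CC$, expanded by the constants $g_i$ and by the operations $\hat t$ for all arithmetical injections $t$.
By $(\dagger)$ for equations, the resulting $\sigma$ is an automorphism of $\CC^*$ that fixes each $g_i$ and commutes with each of these $\hat t$.
By $(\dagger)$ for $x=0$ and $x=1$, it agrees with $\phi$ on $\{0,1\}^*$.

For $e\in\A$ let $\Psi_e=\hat e\,\sigma\,\hat e^{-1}$, an automorphism of the subalgebra $\hat e[\CC^*]$ of $\BB^*$.
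It extends $\phi$ and fixes $g_\alpha$ for $\alpha\in\ran e$.
If $e,f\in\A$ and $\ran e\sub\ran f$, then $e=f\circ t$ for an arithmetical injection $t$, and so
\[
\Psi_f\,\hat e=\Psi_f\,\hat f\,\hat t=\hat f\,\sigma\,\hat t=\hat f\,\hat t\,\sigma=\hat e\,\sigma=\Psi_e\,\hat e.
\]
That is, $\Psi_f$ extends $\Psi_e$.
As $\A$ is full, the maps $\Psi_e$ therefore form a directed family.
Their domains cover $\BB^*$: each member of $\BB$ is a join of countably many conditions, so a sequence in $\BB$ involves only countably many coordinates.
Thus $\Psi=\bigcup_{e\in\A}\Psi_e$ is an automorphism of $\BB^*$ that extends $\phi$ and fixes every generator.
Now apply Lemma~\ref{lem:quotient}.
\end{proof}

\begin{proof}[Proof of parts $(1)$ and $(2)$ of the main theorem]
By Theorems~\ref{thm:atlas} and~\ref{thm:extend}, a ground model automorphism $\phi$ has an extension $\Phi$ in $V[G]$.
The maps $\Phi_X\circ\Phi$, for $X\sub\kappa$ in $V$, are $2^\kappa$ distinct automorphisms extending $\phi$.
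\end{proof}

We end with an observation and a question; neither is needed above.

The observation explains why we have avoided gaps.
Theorem 2.1(2) of \cite{BD} gives countably generated cuts in the \emph{union} of the earlier models, whereas the recursion in \cite[Theorem 3.1]{BD} uses such cuts in the Boolean algebra \emph{generated} by that union.
We do not see how to pass from one to the other, in view of the following example (see \cite{Geschke} for a related obstruction).

Let $x,z\in\w^\w$ be mutually Cohen generic over $V$, and let $E=\set{n}{x(n)=z(n)}$.
For $r\in\w^\w\cap V$, the infinite set $E_r=\set{n}{x(n)=r(n)=z(n)}$ lies in the algebra generated by the subsets of $\w$ in $V[x]\cup V[z]$.
Suppose $u\in V[x]$, $v\in V[z]$, and a condition $(p,s)$ in the generic forces $\dot u\cap\dot v\sub\dot E\cup k$.
Let $r(n)$ be a value for $z(n)$ that some extension of $s$ forces together with $n\in\dot v$, or $0$ if there is none.
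Then $u\cap v\sub E_r\cup k$.
So, modulo finite sets, the $E_r$ generate the ideal of members of that algebra below $E$.
This ideal is not countably generated, since for any countably many $r\in V$, some $r'\in V$ is eventually different from them all.

Finally, full atlases need not exist on all cardinals.
A full atlas on $\aleph_\w$ has more than $\aleph_\w$ different ranges, only countably many of which lie inside any given countable set.
This contradicts the instance $(\aleph_{\w+1},\aleph_\w)\twoheadrightarrow(\aleph_1,\aleph_0)$ of Chang's Conjecture.
So the method leaves open the following form of a question from \cite{BD}.

\begin{question}
Does \ch\ alone imply that, for every $\kappa$, each automorphism of $\pwmf$ extends to an automorphism after forcing with $\Fn(\kappa,2)$?
\end{question}

\end{document}
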